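\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C[0,1]}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Shr}{\mathrm{Shr}}
\newcommand{\AShr}{\mathrm{AShr}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pseudo-physical measures by closing one orbit]{Pseudo-physical measures of typical interval maps, by closing one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catsigeras and Troubetzkoy proved that, for a typical continuous map of the interval, the set of pseudo-physical measures equals the closure of the ergodic measures and the closure of the periodic measures. We give a short, self-contained proof, in which the only perturbation is made near a single point. We also recover the other results announced in their introduction. Those on entropy follow from an elementary embedding theorem, which gives ergodic pseudo-physical measures of every entropy in $[0,+\infty]$.
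\end{abstract}

\maketitle

\section{Introduction}

Abdenur and Andersson \cite{AA} showed that a $C^0$-generic map of a compact manifold has no physical measure, although its Birkhoff averages converge Lebesgue almost everywhere. Pseudo-physical measures, introduced by Catsigeras and Enrich \cite{CE}, always exist. For typical maps of the interval they were identified by Catsigeras and Troubetzkoy \cite[Theorem 24]{CT1}: they are exactly the limits of ergodic measures, and exactly the limits of periodic measures. The same authors later treated manifolds \cite{CT2,CT3}. From \cite{CT2} and periodic shadowing, Tian \cite{T} deduced that typically every limit of empirical measures, along any orbit, is pseudo-physical.

The proof in \cite{CT1}, whose plan is kept in \cite{CT2}, combines four generic properties. These are the theorem of \cite{AA}, the periodic shadowing theorem of \cite{KMOP}, a covering of almost all of $[0,1]$ by shrinking intervals, and a covering of the periodic points by small intervals that contain shrinking ones. The last requires an inductive perturbation, since each step may create new periodic points.

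Our proof of their theorem uses none of the four. We close one orbit segment by making the map constant near its last point. We then use the fact that the boundary of an open set is nowhere dense.

\subsection{Definitions}
Let $\C$ be the space of continuous self-maps of $[0,1]$, with the uniform distance $\|f-g\|$. A property is \emph{typical} if it holds on a dense $G_\delta$ subset of $\C$. Open subsets of $[0,1]$ are understood in the relative topology, and $|I|$ is the length of an interval $I$.

All measures are Borel probabilities. We metrize the weak$^*$ topology by
$$\dist(\mu,\nu):=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\nu\ :\ \psi\colon[0,1]\to\mathbb R\text{ is $1$-Lipschitz}\Big\}.$$
For $f\in\C$ put
$$e^f_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}.$$
Let $p\omega(x)$ be the set of subsequential limits of $e_n^f(x)$ as $n\to\infty$, and let
$$\V_f:=\bigcup_{x\in[0,1]}p\omega(x).$$

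\begin{definition}
A measure $\mu$ is \emph{pseudo-physical} if, for each open neighborhood $U$ of $\mu$, the set $\{x: p\omega(x)\cap U\ne\emptyset\}$ has positive Lebesgue measure. These measures form the set $\O_f$.
\end{definition}

We write $\M_f$ for the invariant measures, $\E_f$ for the ergodic ones, and $\Per_f$ for those carried by a single periodic orbit. For every $f$, the definitions and Birkhoff's theorem give
\begin{equation}\label{easy}
\Per_f\subset\E_f\subset\V_f\subset\M_f
\qquad\text{and}\qquad
\O_f\subset\overline{\V_f}.
\end{equation}

\subsection{Statement of results}
The main theorem (Theorem \ref{main}) says that a typical $f\in\C$ satisfies
$$\O_f=\overline{\Per_f}=\overline{\E_f}=\overline{\V_f}.$$
Its proof takes up Sections \ref{s2}--\ref{s4}, where we also obtain the other descriptions of $\O_f$ in \cite[Theorem 24]{CT1} (Corollary \ref{shr}). The later sections, which the main theorem does not need, show that the following properties are typical as well.

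\smallskip
\noindent$\bullet$ $\O_f$ is closed and nowhere dense in $\M_f$ (Theorem \ref{meager}).

\noindent$\bullet$ Expansivity fails at Lebesgue almost every point (Theorem \ref{nonexp}).

\noindent$\bullet$ Uncountably many fixed points carry pseudo-physical measures, and each $s\in[0,+\infty]$ is the entropy of uncountably many ergodic pseudo-physical measures (Corollary \ref{entropy}).

\noindent$\bullet$ Both kinds of semi-continuity fail for the entropy function, even on $\O_f$ (Corollary \ref{entropy}).
\smallskip

This covers every result listed in \cite[Section 1.2]{CT1}, where the entropies obtained are $\log m$ and $+\infty$. The $C^0$-hyperbolic horseshoes and atom doubling cascades that serve as tools there are neither used nor claimed here.

The passage from a closing lemma to a generic statement is classical. It underlies Pugh's general density theorem, its $C^0$ version (see Hurley \cite{H}), and Ma\~n\'e's approximation of ergodic measures by periodic ones (see \cite[Theorem 3.8]{ABC}). What we add is to apply it to all of $\V_f$, with a shrinking interval as the persistent object. Such an interval supplies both a periodic orbit and a set of positive Lebesgue measure, so all the nontrivial inclusions follow at once.

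\section{A lemma on shrinking intervals}\label{s2}

The following notion comes from \cite{CT1}.

\begin{definition}\label{defshr}
A nonempty open interval $I\subset[0,1]$ is \emph{shrinking of period $p\ge1$} for $f$ if the sets $f^j(\overline I)$, $0\le j<p$, are pairwise disjoint, $f^p(\overline I)\subset I$, and $|f^j(\overline I)|<|I|$ for $0<j<p$. We then put
$$K(I):=\bigcup_{j=0}^{p-1}f^j(\overline I).$$
\end{definition}

For fixed $I$ and $p$ these conditions are open in $f$. (We allow $I$ to contain $0$ or $1$. A typical map omits these two values, and for such a map they can be removed from $I$.)

\begin{lemma}\label{tech}
Let $I$ be shrinking of period $p$ for $f$, and let $z\in I$.
\begin{itemize}
\item[(a)] $I$ contains a periodic point.
\item[(b)] If $x\in I$ and $\mu\in p\omega(x)$, then $\mu(K(I))=1$.
\item[(c)] If $\mu\in\M_f$ and $\mu(K(I))=1$, then $\dist(\mu,e^f_p(z))\le|I|$.
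\end{itemize}
\end{lemma}

\begin{proof}
The map $f^p\colon\overline I\to I$ has a fixed point, which gives (a). The set $K(I)$ is compact and forward invariant, which gives (b).

For $x\in K(I)$, the points $x,\dots,f^{p-1}(x)$ visit each of the $p$ sets $f^j(\overline I)$ exactly once, and these sets have length at most $|I|$. Hence $\dist(e_p^f(x),e_p^f(z))\le|I|$. By invariance $\mu=\int e^f_p(x)\,d\mu(x)$, and (c) follows by integration.
\end{proof}

\section{Closing one orbit}\label{s3}

\begin{lemma}\label{closing}
Let $f\in\C$, let $U$ be an open set of measures that meets $\V_f$, and let $\e>0$. Then some $g\in\C$ with $\|g-f\|<\e$ has a shrinking interval $I$, of some period $p$, such that $|I|<\e$ and $e^g_p(z)\in U$ for a point $z\in I$.
\end{lemma}

\begin{proof}
Take $x$ and $\mu\in U\cap p\omega(x)$. We first find $y$ and $p\ge1$ such that
\begin{equation}\label{loop}
y,\dots,f^{p-1}(y)\text{ are distinct},\quad |f^p(y)-y|<\e,\quad e^f_p(y)\in U.
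\end{equation}
If the orbit of $x$ is finite, it ends in a cycle, which carries $\mu$. Take $y$ on this cycle and let $p$ be its least period.

Otherwise the points $f^n(x)$ are all distinct. Choose $n_1<n_2<\cdots$ with $e^f_{n_k}(x)\to\mu$. By compactness we may pass to a subsequence for which $|f^{n_k}(x)-f^{n_1}(x)|<\e$ for all $k$. Put $y:=f^{n_1}(x)$. Dropping the first $n_1$ terms of the averages does not change their limit, so $e^f_{n_k-n_1}(y)\to\mu$. Thus \eqref{loop} holds with $p=n_k-n_1$ for large $k$.

Now let $z:=f^{p-1}(y)$. By \eqref{loop}, $z$ has an open neighborhood $W$ on which $|f-y|<\e$ and which contains no $f^j(y)$ with $0\le j<p-1$. Take an open interval $I\ni z$ with $\overline I\subset W$ and $|I|<\e$, and a continuous $\varphi\colon[0,1]\to[0,1]$ equal to $1$ on $\overline I$ and to $0$ outside $W$. Define
$$g(t):=(1-\varphi(t))\,f(t)+\varphi(t)\,y.$$
Then $g\in\C$, $\|g-f\|<\e$, and $g^j(\overline I)=\{f^{j-1}(y)\}$ for $1\le j\le p$. So $I$ is shrinking of period $p$ for $g$, and $e^g_p(z)=e^f_p(y)\in U$.
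\end{proof}

\section{The pseudo-physical measures are the limits of ergodic measures}\label{s4}

\begin{theorem}\label{main}
A typical $f\in\C$ satisfies
$$\O_f=\overline{\Per_f}=\overline{\E_f}=\overline{\V_f}.$$
In particular, all its ergodic measures are pseudo-physical.
\end{theorem}

\begin{proof}
Fix a countable dense set $D$ of measures. For $\nu\in D$ and $q\ge1$, let $\G_{\nu,q}$ be the set of maps $g$ having a shrinking interval $I$, of some period $p$, and a point $z\in I$ with
$$|I|<1/q\qquad\text{and}\qquad\dist(e^g_p(z),\nu)<1/q.$$
The same $I$, $p$ and $z$ work for all maps near $g$. So $\G_{\nu,q}$ is open, and its boundary is closed and nowhere dense. By Baire's theorem, a typical $f$ lies on none of these countably many boundaries. Fix such an $f$.

Let $\mu\in\overline{\V_f}$ and $q\ge1$, and choose $\nu\in D$ with $\dist(\mu,\nu)<1/q$. The open ball of radius $1/q$ about $\nu$ meets $\V_f$, so $f\in\overline{\G_{\nu,q}}$ by Lemma \ref{closing}. As $f$ is not a boundary point, $f\in\G_{\nu,q}$. By Lemma \ref{tech}(c), $f$ therefore has a shrinking interval $I$ with $|I|<1/q$ such that
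\begin{equation}\label{key}
\dist(\mu',\mu)<3/q\quad\text{for all }\mu'\in\M_f\text{ with }\mu'(K(I))=1.
\end{equation}
By Lemma \ref{tech}(b), this applies to every $\mu'\in p\omega(x)$ with $x\in I$. The interval $I$ has positive length and contains a periodic point. Since $q$ is arbitrary, $\mu\in\O_f$ and $\mu\in\overline{\Per_f}$.

Thus $\overline{\V_f}\subset\O_f\cap\overline{\Per_f}$, and \eqref{easy} gives the remaining inclusions.
\end{proof}

Theorem 24 of \cite{CT1} also describes $\O_f$ through some auxiliary classes. Let $\Shr_{q,f}$ be the set of $\mu\in\M_f$ such that $\mu(K(I))=1$ for some shrinking interval $I$ with $|I|<1/q$. Put
$$\Shr_f:=\bigcap_{q\ge1}\Shr_{q,f},\qquad \Shr_q\Per_f:=\Shr_{q,f}\cap\Per_f,$$
and let $\AShr_{\e,q}\Per_f$ be the open $\e$-neighborhood of $\Shr_q\Per_f$ in $\M_f$, for any fixed metric inducing the weak$^*$ topology. (In that statement $\Shr_f$ is printed as $\AShr_f$.) We use the following zero-one law.

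\begin{lemma}\label{zeroone}
If $I$ is shrinking, $\mu\in\overline{\Per_f}$ and $\mu(I)>0$, then $\mu(K(I))=1$.
\end{lemma}

\begin{proof}
Let $\mu_n\in\Per_f$ converge to $\mu$. Since $I$ is open, $\mu_n(I)>0$ for large $n$. The orbit carrying $\mu_n$ then meets $I$, so it lies in the closed set $K(I)$. Hence $\mu(K(I))=1$.
\end{proof}

\begin{corollary}\label{shr}
For a typical $f$ we have $\Per_f\subset\AShr_{\e,q}\Per_f$ for all $\e$ and $q$, and
$$\O_f=\bigcap_{\e>0}\bigcap_{q\ge1}\overline{\AShr_{\e,q}\Per_f}=\overline{\Shr_f}.$$
\end{corollary}

\begin{proof}
Let $W_q$ be the set of $\mu\in\O_f$ that give positive mass to some shrinking interval of length less than $1/q$. It is open in $\O_f$, and it lies in $\Shr_{q,f}$ by Lemma \ref{zeroone}. By Lemma \ref{tech}(a) and \eqref{key}, used with arbitrarily large integers in place of $q$, the set $W_q\cap\Per_f$ is dense in $\O_f$. Hence $\overline{\Shr_q\Per_f}=\O_f$ for each $q$, which proves both assertions on $\AShr_{\e,q}\Per_f$.

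By Baire's theorem, the subset $\bigcap_qW_q$ of $\Shr_f$ is dense in the compact set $\O_f$. Conversely, Lemma \ref{tech} puts each measure of $\Shr_{q,f}$ within $2/q$ of a periodic measure, so $\Shr_f\subset\overline{\Per_f}=\O_f$.
\end{proof}

\section{Few invariant measures are pseudo-physical}

\begin{theorem}\label{meager}
For a typical $f$, the set $\O_f$ is closed and has empty interior in $\M_f$.
\end{theorem}

\begin{proof}
It is closed by Theorem \ref{main}. As in \cite{CT1}, we leave $\O_f$ by taking convex combinations.

A small perturbation near a fixed point makes $f(t)-t$ change sign twice, and this is an open condition. So a typical $f$ has two fixed points $a\neq b$. Apply \eqref{key} to $\delta_a$, with $3/q<|a-b|$. We get a shrinking interval $I$ with $b\notin K(I)$. Let $\nu$ be the measure of a periodic orbit through $I$. For any $\mu\in\M_f$ and $0<t<1$, the invariant measure
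$$\mu_t:=(1-t)\mu+\tfrac t2(\nu+\delta_b)$$
satisfies $\mu_t(I)>0$ and $\mu_t(K(I))<1$. By Lemma \ref{zeroone}, $\mu_t\notin\overline{\Per_f}=\O_f$. Finally, $\mu_t\to\mu$ as $t\to0$.
\end{proof}

\section{Expansivity fails almost everywhere}

From now on, given $N\ge1$, we call $I_i:=[\frac{i-1}N,\frac iN]$, $1\le i\le N$, the \emph{cells}. The next proof is the staircase argument of \cite[Theorem 7]{CT1} (compare \cite{AA}), included for completeness.

\begin{theorem}\label{nonexp}
Let $f$ be typical. For each $\alpha>0$ and Lebesgue a.e.\ $x$, the set
$$\{y: |f^n(x)-f^n(y)|<\alpha\text{ for all }n\ge0\}$$
has positive Lebesgue measure. In particular, $f$ is not expansive.
\end{theorem}

\begin{proof}
Let $\mathcal S_q$ be the set of maps for which there are finitely many nondegenerate closed intervals, each shorter than $1/q$ and mapped into the interior of one of them, whose union has measure greater than $1-1/q$. This set is open.

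To see that it is dense, take $f\in\C$ and $N>q$. Let $B_i$ be the closed interval concentric with $I_i$ of length $(1-\frac1{2q})/N$. On $B_i$, let $g$ be constant, equal to the midpoint of a cell that meets $f(I_i)$. Extend $g$ affinely between consecutive $B_i$, and by constants at the two ends. Then $g\in\mathcal S_q$, and $g\to f$ uniformly as $N\to\infty$.

If $f\in\bigcap_q\mathcal S_q$ and $1/q<\alpha$, the conclusion holds at every point of the intervals given by $\mathcal S_q$. So the exceptional set has outer measure less than $1/q$ for all large $q$.
\end{proof}

\section{Pseudo-physical measures of every entropy}

All the statements on entropy come from one embedding theorem.

\begin{theorem}\label{embed}
A typical $f\in\C$ has the following property. Let $T$ be a Borel self-map of a compact metric space $X$, let $a$ be a fixed point of $f$, and let $\e>0$. Then there is a Borel injection $h\colon X\to[0,1]$ with
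$$f\circ h=h\circ T\qquad\text{and}\qquad|h-a|<\e.$$
Moreover, every Borel subset of $X$ is the $h$-preimage of a Borel set.
\end{theorem}

We start with the constant solution $h\equiv a$ of $f\circ h=h\circ T$, and modify it to record one binary digit of the point at a time. Successive improvement of equivariant maps is a standard method for such embeddings; see Chandgotia and Meyerovitch \cite{CM}, who prove a universality theorem for generic measure preserving homeomorphisms. Perturbations that insert small zigzags are also standard; compare \cite{Y,KMOP}.

Cut each cell $I_i$ into five equal closed intervals. Call the second $A_{i,0}$ and the fourth $A_{i,1}$. For closed intervals $A$ and $B$, write $A\to B$ if
$$f(\min A)<\min B\qquad\text{and}\qquad f(\max A)>\max B.$$
This implies $f(A)\supset B$. Let $\Z_N$ be the set of $f\in\C$ such that, for each pair $i,j$, either $f(I_i)\cap I_j=\emptyset$, or $A_{i,b}\to A_{j,b'}$ for all $b,b'\in\{0,1\}$.

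\begin{lemma}\label{zigzag}
A typical map belongs to $\Z_N$ for infinitely many $N$.
\end{lemma}

\begin{proof}
Both alternatives are open conditions, so $\Z_N$ is open. It remains to show that $\bigcup_{N\ge n}\Z_N$ is dense for each $n$.

Given $f$ and $N$, let $[u_i,v_i]$ be the union of the cells that meet $f(I_i)$. Let $g$ agree with $f$ at the endpoints of the cells, put
$$g(\min A_{i,b}):=u_i+\tfrac1{10N},\qquad g(\max A_{i,b}):=v_i-\tfrac1{10N}\qquad(b=0,1),$$
and interpolate affinely. If $I_j$ meets $f(I_i)$, then $A_{i,b}\to A_{j,b'}$ for $g$. If it does not, all the values prescribed on $I_i$ lie strictly on one side of $I_j$, so $g(I_i)\cap I_j=\emptyset$. Thus $g\in\Z_N$. Both maps send $I_i$ into $[u_i,v_i]$, so $\|g-f\|\le\max_i|f(I_i)|+2/N$, which tends to $0$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{digit}
Let $f\in\Z_N$. Let $T\colon X\to X$, $h\colon X\to[0,1]$ and $c\colon X\to\{0,1\}$ be Borel maps with $f\circ h=h\circ T$. Then there is a Borel map $h'\colon X\to[0,1]$ with $f\circ h'=h'\circ T$, $|h'-h|\le1/N$, and
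$$|h'(x)-h'(y)|\ge\frac1{5N}\quad\text{whenever }c(x)\ne c(y).$$
\end{lemma}

\begin{proof}
Put $A(x):=A_{i,c(x)}$, where $I_i$ is the first cell containing $h(x)$. Since $f(h(x))=h(Tx)$ and $f\in\Z_N$, we have $A(x)\to A(Tx)$. Hence the nested compact sets
$$F_m(x):=\{t: f^n(t)\in A(T^nx)\text{ for }0\le n\le m\}$$
are nonempty, and so is their intersection $F(x)$. Note that
$$F(x)=A(x)\cap f^{-1}(F(Tx)).$$
Define $h'(x):=\min F(x)=\lim_m\min F_m(x)$. This map is Borel, because $F_m(x)$ depends only on the finitely-valued Borel data $A(x),\dots,A(T^mx)$. Both inequalities in the statement follow from $h'(x)\in A(x)$.

Finally, $f(h'(x))\in F(Tx)$, so
$$f(\min A(x))<h'(Tx)\le f(h'(x)).$$
By the intermediate value theorem, $f(t)=h'(Tx)$ for some $t$ between $\min A(x)$ and $h'(x)$. This $t$ lies in $F(x)$, so $t=h'(x)$ by minimality. Thus $f\circ h'=h'\circ T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
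By Lemma \ref{zigzag}, choose $N_1>2/\e$ and $N_{k+1}\ge12N_k$ with $f\in\Z_{N_k}$ for all $k$. Let $\{U_k\}_{k\ge1}$ be a countable base of $X$. Put $h_0\equiv a$, and obtain $h_k$ from $h_{k-1}$ by Lemma \ref{digit}, with $N=N_k$ and $c$ the indicator function of $U_k$.

The $h_k$ converge uniformly to a Borel map $h$ with $f\circ h=h\circ T$, $|h-a|<\e$ and $|h-h_k|\le1/(11N_k)$ for $k\ge1$. If $x\in U_k$ and $y\notin U_k$, then
$$|h(x)-h(y)|\ge\frac1{5N_k}-\frac2{11N_k}=\frac1{55N_k}.$$
So $h$ is injective, and $U_k=h^{-1}\big(\overline{h(U_k)}\big)$. The last assertion follows because the $U_k$ generate the Borel sets of $X$.
\end{proof}

\begin{corollary}\label{entropy}
Let $f$ be typical, let $a$ be a fixed point of $f$, and let $\e>0$.
\begin{itemize}
\item[(i)] There are uncountably many fixed points within $\e$ of $a$, and their Dirac measures are pseudo-physical.
\item[(ii)] For each $s\in[0,+\infty]$, uncountably many ergodic pseudo-physical measures of entropy $s$ are carried by the $\e$-neighborhood of $a$.
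\item[(iii)] The entropy function is not upper semi-continuous and not lower semi-continuous, either on $\O_f$ or on $\M_f$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{embed} to the shift $T$ on $X=[0,1]^{\N}$, and recall that ergodic measures are pseudo-physical by Theorem \ref{main}. The images of the constant sequences give (i).

For a measure $\rho$ on $[0,1]$, the Bernoulli measure $\rho^{\N}$ is ergodic for $T$. Its entropy is $-\sum w_i\log w_i$ if $\rho$ consists of finitely many atoms with weights $w_i$, and is $+\infty$ if $\rho$ has no atoms. So each $s\in[0,+\infty]$ is attained by uncountably many $\rho$. By the last assertion of Theorem \ref{embed}, taking $h$-preimages is an isomorphism between the measure algebras of $h_*\rho^{\N}$ and $\rho^{\N}$, and it commutes with the dynamics. Hence $h_*\rho^{\N}$ is ergodic for $f$ and has the same entropy as $\rho^{\N}$. By the same assertion, different $\rho$ give different measures. This proves (ii).

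By (ii), there are measures $\mu_n\in\O_f$ of entropy $\log2$ converging to $\delta_a\in\O_f$, which has entropy $0$. So upper semi-continuity fails. By Theorem \ref{main}, $\mu_1$ is a limit of periodic measures, which lie in $\O_f$ and have entropy $0$. So lower semi-continuity fails.
\end{proof}

\begin{thebibliography}{KMOP}

\bibitem[AA]{AA} F.\ Abdenur and M.\ Andersson,
\emph{Ergodic theory of generic continuous maps},
Comm.\ Math.\ Phys.\ 318 (2013), 831--855.

\bibitem[ABC]{ABC} F.\ Abdenur, C.\ Bonatti and S.\ Crovisier,
\emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms},
arXiv:0809.3309.

\bibitem[CE]{CE} E.\ Catsigeras and H.\ Enrich,
\emph{SRB-like measures for $C^0$ dynamics},
Bull.\ Pol.\ Acad.\ Sci.\ Math.\ 59 (2011), 151--164.

\bibitem[CT1]{CT1} E.\ Catsigeras and S.\ Troubetzkoy,
\emph{Pseudo-physical measures for typical continuous maps of the interval},
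arXiv:1705.10133.

\bibitem[CT2]{CT2} E.\ Catsigeras and S.\ Troubetzkoy,
\emph{Invariant measures for typical continuous maps on manifolds},
arXiv:1811.04805.

\bibitem[CT3]{CT3} E.\ Catsigeras and S.\ Troubetzkoy,
\emph{Ergodic measures with infinite entropy},
Fund.\ Math.\ (2024), doi:10.4064/fm687-3-2024; arXiv:1901.07221.

\bibitem[CM]{CM} N.\ Chandgotia and T.\ Meyerovitch,
\emph{Borel subsystems and ergodic universality for compact $\mathbb Z^d$-systems via specification and beyond},
arXiv:1903.05716.

\bibitem[H]{H} M.\ Hurley,
\emph{On proofs of the $C^0$ general density theorem},
Proc.\ Amer.\ Math.\ Soc.\ 124 (1996), 1305--1309.

\bibitem[KMOP]{KMOP} P.\ Ko\'scielniak, M.\ Mazur, P.\ Oprocha and P.\ Pilarczyk,
\emph{Shadowing is generic---a continuous map case},
Discrete Contin.\ Dyn.\ Syst.\ 34 (2014), 3591--3609.

\bibitem[T]{T} X.\ Tian,
\emph{Physical-like measures coincide with invariant measures supported on chain recurrent classes},
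arXiv:1907.08755.

\bibitem[Y]{Y} K.\ Yano,
\emph{A remark on the topological entropy of homeomorphisms},
Invent.\ Math.\ 59 (1980), 215--220.

\end{thebibliography}
\end{document}
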